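\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\eu}{eu}
\newcommand{\cO}{{\mathcal O}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}

\begin{document}

\title{The Jantzen layer of a Carter-Payne homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20C20, 20C30, 20G05}
\keywords{one-box-shift homomorphism, Jantzen filtration, equivariant multiplicity}

\begin{abstract}
Let $\theta:S^\alpha\rightarrow S^\beta$ be a one-box-shift homomorphism between Specht modules in characteristic $p$. Ellers and Murray bounded from below the index of the last Jantzen submodule of $S^\beta$ that contains the image of $\theta$, and Lyle and Mathas asked for its exact value. We determine this value whenever $\alpha$ is $p$-regular, and for the corresponding Weyl modules with no condition on $\alpha$. It is the exponent of $p$ in the common denominator of certain explicit sums over chains of partitions. The formula holds for every prime. It also applies when arbitrarily many nodes of one $p$-residue are moved, and to every separated Carter-Payne pair in which fewer than $p$ nodes are moved.
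\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of prime characteristic $p$, let $v$ be the $p$-adic valuation and let $\Sigma_n$ be the symmetric group on $n$ letters. For each partition $\beta$ of $n$, the integral Specht module $S^\beta_{\mathbb Z}$ lies in the permutation module $M^\beta_{\mathbb Z}$, and inherits the bilinear form that makes the tabloids orthonormal. The {\em Jantzen submodule} $J^i(S^\beta)$ of $S^\beta:=F\otimes S^\beta_{\mathbb Z}$ is spanned by the image of
$$
\{x\in S^\beta_{\mathbb Z}\mid\langle x,S^\beta_{\mathbb Z}\rangle\subseteq p^i{\mathbb Z}\}.
$$
When $\alpha$ is $p$-regular, $D^\alpha$ denotes the simple head of $S^\alpha$. We follow the conventions of \cite{James}. The node $(i,j)$ of a Young diagram has {\em residue} $j-i$, and the class of this integer modulo $p$ is its {\em $p$-residue}.

Suppose that $\beta$ is a {\em one-box-shift} of $\alpha$, obtained by moving a node of residue $r_\alpha$ down to a position of residue $r_\beta$, and that $p$ divides $h:=r_\alpha-r_\beta$. Carter and Payne \cite{CarterPayne} constructed a non-zero homomorphism $\theta:S^\alpha\rightarrow S^\beta$. For odd $p$ it is unique up to a scalar \cite{Lyle,EllersMurray}, and Ellers and Murray \cite{EllersMurray} proved that
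\begin{equation}\label{E:EM}
\theta(S^\alpha)\subseteq J^{v(h)}(S^\beta).
\end{equation}
Lyle and Mathas \cite{LyleMathas} extended this to the {\em separated} Carter-Payne pairs, in which $\gamma$ nodes are moved together, with the exponent $v(h)-v(\gamma)$. They raised the problem of finding the largest $i$ such that $J^i(S^\beta)$ contains the image.

We study this problem in the following setting. A {\em frame} is a pair of partitions $\sigma\subset\tau$ with two properties.
\begin{itemize}
\item[(F1)] The edge-connected components of $[\tau]\backslash[\sigma]$, which we call {\em strips}, are all horizontal (each lies in one row) or all vertical. They all have the same set $I$ of $p$-residues, and $\gamma:=|I|<p$.
\item[(F2)] If a removable node of $\sigma$, or an addable node of $\tau$, has residue between the least and the greatest residue in $[\tau]\backslash[\sigma]$, then its $p$-residue is not in $I$.
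\end{itemize}
A partition $\nu$ is {\em in the frame} if $\sigma\subseteq\nu\subseteq\tau$. Any two partitions $\alpha,\beta$ that differ only in nodes of one $p$-residue $r$ are in a common frame with $\gamma=1$: delete all removable nodes of $p$-residue $r$ from $\beta$ to get $\sigma$, and adjoin all addable ones to get $\tau$. So every one-box-shift homomorphism is covered. We check in Section \ref{S:notation} that the same is true of the separated pairs with $\gamma<p$.

Number the strips $1,\ldots,N$ from top to bottom. A partition $\nu$ in the frame is determined by its {\em word} $w_1\ldots w_N$, where $w_j\in\{0,\ldots,\gamma\}$ is the number of nodes of $\nu$ in strip $j$. Let $\preceq$ be the partial order generated by the relations $\nu\prec\kappa$, where the word of $\kappa$ comes from that of $\nu$ by exchanging two letters $w_i<w_j$ with $i<j$. This is the Bruhat order on the rearrangements of a word. We write $\nu\lessdot\kappa$ if $\kappa$ covers $\nu$. Our first theorem supplies the homomorphisms.

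\begin{Theorem}\label{T:hom}
For all partitions $\beta\preceq\alpha$ of $n$ in a frame there are non-zero homomorphisms $\theta_{\alpha\beta}:S^\alpha\rightarrow S^\beta$, induced by homomorphisms of Weyl modules, with the following properties.
\begin{enumerate}
\item If $\beta\preceq\nu\preceq\alpha$, then the composite of $\theta_{\alpha\nu}$ and $\theta_{\nu\beta}$ is a non-zero multiple of $\theta_{\alpha\beta}$.
\item If $\alpha$ is $p$-regular, then $\theta_{\alpha\beta}(S^\alpha)$ is the smallest submodule of $S^\beta$ that has $D^\alpha$ as a composition factor.
\end{enumerate}
If $p$ is odd or $\alpha$ is $2$-regular, then for any partition $\beta$ of $n$ in the frame, $\Hom_{F\Sigma_n}(S^\alpha,S^\beta)$ is spanned by $\theta_{\alpha\beta}$ if $\beta\preceq\alpha$, and is zero otherwise.
\end{Theorem}

Let $c(\nu)$ be the sum of the residues of the nodes of $\nu$. For $\beta\preceq\nu$ define a positive rational number by summing over saturated chains:
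\begin{equation}\label{E:chains}
e(\nu,\beta):=\sum_{\beta=\nu_0\lessdot\nu_1\lessdot\cdots\lessdot\nu_k=\nu}\ \ \prod_{i=1}^k\frac{\big|[\nu_i]\backslash[\nu_{i-1}]\big|}{c(\nu_i)-c(\beta)}.
\end{equation}
In particular $e(\beta,\beta)=1$. For $\beta\preceq\alpha$ set
$$
\delta(\alpha,\beta):=\max_{\beta\preceq\nu\preceq\alpha}\ v\big(e(\nu,\beta)^{-1}\big).
$$
So $\delta(\alpha,\beta)$ is the exponent of $p$ in the least common denominator of these numbers. Our main result is:

\begin{Theorem}\label{T:main}
Let $p$ be any prime, let $\beta\preceq\alpha$ be partitions in a frame, and let $\delta=\delta(\alpha,\beta)$. Then
$$
\theta_{\alpha\beta}(S^\alpha)\subseteq J^\delta(S^\beta).
$$
If $\alpha$ is $p$-regular, then $\theta_{\alpha\beta}(S^\alpha)\not\subseteq J^{\delta+1}(S^\beta)$, and indeed $D^\alpha$ is not a composition factor of $J^{\delta+1}(S^\beta)$.
\end{Theorem}

For Weyl modules the value $\delta$ is exact with no condition on $\alpha$; see Theorem \ref{T:Weyl}. The next result measures the improvement on \eqref{E:EM}.

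\begin{Corollary}\label{C:onebox}
Let $\beta$ be a one-box-shift of $\alpha$, with $p\mid h=r_\alpha-r_\beta$. Among the integers that are congruent to $r_\alpha$ modulo $p$ and lie strictly between $r_\beta$ and $r_\alpha$, let $x_1,\ldots,x_a$ be the residues of addable nodes of $\beta$, and let $y_1,\ldots,y_b$ be the residues of removable nodes of $\beta$. Then
$$
\delta(\alpha,\beta)\geq v(h)+\max\Big\{\sum_{i=1}^a v(x_i-r_\beta),\ \sum_{j=1}^b v(r_\alpha-y_j)\Big\},
$$
with equality if $a=0$ or $b=0$. In particular $\delta(\alpha,\beta)\geq v(h)+\max\{a,b\}$. For $p$-regular $\alpha$, the exponent in \eqref{E:EM} is best possible if and only if $a=b=0$.
\end{Corollary}

For example, let $p=5$, $\alpha=(13,8,5)$ and $\beta=(12,8,5,1)$. There is a frame whose strips are single nodes, of residues $12,7,2,-3$. The interval from $\beta$ to $\alpha$ is displayed on the left below. On the right is the interval for $\alpha=(18,8,5)$ and $\beta=(17,8,5,1)$, where the residues are $17,7,2,-3$.
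$$
\begin{array}{c|cc|cc}
\mbox{word of }\nu&c(\nu)-c(\beta)&e(\nu,\beta)&c(\nu)-c(\beta)&e(\nu,\beta)\\\hline
0011&0&1&0&1\\
0101&5&1/5&5&1/5\\
0110&10&1/50&10&1/50\\
1001&10&1/50&15&1/75\\
1010&15&1/375&20&1/600
\end{array}
$$
So $\delta=3$ in the first case and $\delta=2$ in the second, while $v(h)=1$ in both. The words are the same in the two cases, and every difference of two of the four residues has valuation $1$. So the answer cannot be expressed in terms of these data alone. This contrasts with the degree of $\theta$ in the Khovanov-Lauda-Rouquier grading, which is a count of addable and removable nodes \cite{LyleMathas2}.

Several of our tools are adapted from earlier work. For $\gamma=1$, the dimension statement in Theorem \ref{T:hom} is essentially due to Losev \cite{Losev}, who computed the homomorphisms between standard objects of basic $\mathfrak{sl}_2$-categorifications. More generally, the uniqueness theorem of Losev and Webster \cite{LosevWebster} explains why the Weyl modules in a frame behave like Verma modules. Sections \ref{S:branching} and \ref{S:CP} prove directly what we need of this. Theorem \ref{T:End} is a $p$-adic form of Soergel's description of the endomorphism ring of the big projective module \cite{Soergel}; compare also \cite{ChuangRouquier}. The numbers \eqref{E:chains} are specializations of the equivariant multiplicities of Schubert varieties \cite{Kumar}, whose numerators were related to $p$-smoothness by Juteau and Williamson \cite{JuteauWilliamson}. The example above is an arithmetic counterpart of Williamson's observation \cite{Williamson} that the Jantzen filtration of a Verma module can depend on the direction of deformation. The main new contribution is the formula of Theorems \ref{T:main} and \ref{T:Weyl}.

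Two cases of the problem of Lyle and Mathas for symmetric groups remain open. We do not treat $\gamma\geq p$. Also, for $p$-singular $\alpha$ we obtain only a lower bound for Specht modules, and it can be strict. Already for $\alpha=\beta$, the exact value would be the valuation of the greatest common divisor of the entries of the Gram matrix of $S^\beta_{\mathbb Z}$, for which we know of no general formula (see \cite{Fayers}).

\section{Notation and basic results}\label{S:notation}

Let $\cO$ be a complete discrete valuation ring of characteristic $0$ with maximal ideal $p\cO$, residue field $F$ and field of fractions $K$. A {\em module} is a rational ${\rm GL}_m$-module that is finitely generated over $\cO$, and a {\em composition factor} is a simple subquotient. After tensoring with a power of the determinant, any finitely many modules become polynomial. So we may use projective covers for Schur algebras. The natural module is $V$.

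A dominant weight $\lambda$ is pictured as a diagram with $m$ rows, each extending infinitely far to the left. Its {\em beads} are the distinct integers $\lambda_i-i$. Adding a node of residue $c$ moves a bead from $c-1$ to $c$.

The Weyl module $\Delta(\lambda)$ is a lattice in the simple module $\Delta_K(\lambda)$ over $K$. It has a contravariant form for which its highest weight generator has norm $1$. The dual lattice is $\nabla(\lambda)\supseteq\Delta(\lambda)$. The reductions modulo $p$ are $\Delta_F(\lambda)$ and $\nabla_F(\lambda)$, and their character is $\chi(\lambda)$. Let $J^i(\lambda)$ be the image of $\Delta(\lambda)\cap p^i\nabla(\lambda)$ in $\Delta_F(\lambda)$. Then $L(\lambda):=\Delta_F(\lambda)/J^1(\lambda)$ is simple.

We use the following standard facts; see \cite[Part II, Chapters 2, 4, 5, 8, A and B]{Jantzen}.
\begin{itemize}
\item[(W1)] $\Hom(\Delta(\lambda),\nabla(\nu))$ is $\cO$ if $\lambda=\nu$ and is $0$ otherwise, and $\Ext^1(\Delta(\lambda),\nabla(\nu))=0$. The corresponding statements hold over $F$. The kernel of a projective cover of $\Delta(\nu)$ is filtered by Weyl modules $\Delta(\kappa)$ with $\kappa\ne\nu$ and $[\Delta_F(\kappa):L(\nu)]\ne0$.
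\item[(W2)] $\Delta(\lambda)\otimes\Lambda^aV$ has a Weyl filtration, with one factor for each way of adding $a$ nodes to distinct rows of $\lambda$. The same holds for $\Lambda^aV^*$ and removal of nodes. In a Weyl filtration, a factor whose weight is maximal in the dominance order can be taken to be a submodule.
\item[(W3)] Jantzen's sum formula states that
$$
\sum_{k>0}\ch J^k(\lambda)=\sum_{x>y}\ \sum_{0<g<x-y}v(x-y-g)\,\chi_{x,y,g}.
$$
Here $x,y$ are beads of $\lambda$, and $\chi_{x,y,g}$ is found by replacing them with $x-g,y+g$. It is $0$ if two beads then coincide. Otherwise it is the Weyl character of the new set of beads, times the sign of the permutation that restores decreasing order.
\item[(W4)] Fix $\lambda$ and an interval of rows. If all weights of $M$ are dominated by $\lambda$, let $M^\flat$ be the sum of the weight spaces for those weights that agree with $\lambda$ outside the interval. This is an exact functor to modules for a smaller general linear group. If $\nu\trianglelefteq\lambda$ agrees with $\lambda$ outside the interval, it sends $\Delta(\nu)$, with its form, and $L(\nu)$ to the corresponding modules for the truncated weight. For all other $\nu\trianglelefteq\lambda$ it sends them to $0$. A vector of $\Delta_F(\lambda)^\flat$ is a highest weight vector for the smaller group if and only if it is one for ${\rm GL}_m$.
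\end{itemize}

Given a proper cyclic interval $I$ of $p$-residues, cut ${\mathbb Z}$ into intervals, called {\em windows}, by putting $c-1$ and $c$ in the same window exactly when $c\bmod p$ is in $I$. Adding or removing a node with $p$-residue in $I$ moves a bead within its window.

We can now justify the remark on separated pairs. In \cite{LyleMathas} these are labelled by the conjugates of our partitions, which is harmless as the conjugate of a frame is a frame. In that labelling, $\gamma$ nodes are moved from row $b$ of a partition $\mu$ to row $a<b$, keeping their $p$-residues, and $\mu_i-\mu_{i+1}\geq\gamma$ for $a<i\leq b$. Suppose that $\gamma<p$, and let $I$ be the set of $p$-residues of these nodes. The beads of rows $a$ and $b$ each cross a whole window, and the beads in between are more than $\gamma$ apart. So each window from that of row $b$ to that of row $a$ holds at most one bead. Pushing these beads to the bottom, respectively the top, of their windows gives a frame $\sigma\subset\tau$ that contains both partitions.

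From now on we fix a frame, regarded as a pair of weights of ${\rm GL}_m$. Theorems \ref{T:WeylHom} and \ref{T:Weyl} below concern a highest weight vector of weight $\mu$ in $\Delta_F(\lambda)$, with $\mu$ and $\lambda$ in the frame, and the submodules that contain it. By (W4) we may delete all rows above the first strip and below the last one. This changes the residues only by a constant. After doing so,
\begin{equation}\label{E:closed}
\mbox{no removable node of $\sigma$ or addable node of $\tau$ has $p$-residue in $I$.}
\end{equation}
For the addable node in the first row and the removable node in the last row this holds because $\gamma<p$. For the other nodes it is (F2).

Let $z_j$ be the residue of the first (leftmost or highest) node of strip $j$. Then $z_1>\ldots>z_N$, and these integers are congruent modulo $p$. The $t$-th nodes of all strips have the same $p$-residue $r_t$. For a weight in the frame, the window of a horizontal strip $j$ holds just one bead, at $z_j-1+w_j$. The window of a vertical strip $j$ has just one vacancy, at $z_j-w_j$.

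For $c\in{\mathbb Z}$, let $R_c(\nu)$ be the number of nodes of $\nu$ whose residue is one of $c,c+p,c+2p,\ldots$. We say that two weights are in the same {\em block} if their numbers $R_c$ agree for $c\ll0$. Let $R(\nu)$ be the sequence of those $R_c(\nu)$ with $c\bmod p\not\in I$. This sequence is unchanged when a node with $p$-residue in $I$ is added or removed.

\begin{Lemma}\label{L:frame}
A dominant weight $\nu$ is in the frame if and only if $R(\nu)=R(\sigma)$.
\end{Lemma}

\begin{proof}
The rows of $\nu$ that contain a node of residue $c$ are the first $R_c(\nu)-R_{c+p}(\nu)$ rows. So $R(\nu)=R(\sigma)$ if and only if $\nu$ and $\sigma$ differ only in nodes with $p$-residue in $I$. This certainly holds for $\nu$ in the frame. Conversely, if $\nu\not\subseteq\tau$ then $\nu$ contains an addable node of $\tau$, and if $\sigma\not\subseteq\nu$ then $\nu$ omits a removable node of $\sigma$. Now use \eqref{E:closed}.
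\end{proof}

Call $\nu$ {\em low} if $R(\nu)\leq R(\sigma)$ termwise and $R(\nu)\ne R(\sigma)$. A module is {\em admissible} if the highest weight of each composition factor is low or in the frame. It is {\em negligible} if all of these weights are low.

An {\em inversion} of a weight $\lambda$ in the frame is a pair $i<j$ with $w_i>w_j$. Exchanging these two letters gives a weight $\lambda^{ij}\prec\lambda$.

\begin{Lemma}\label{L:sum}
\begin{enumerate}
\item All composition factors of $\Delta(\nu)$ are in the block of $\nu$. If $\nu$ is low, then $\Delta(\nu)$ is negligible.
\item Let $\lambda$ be in the frame. Modulo the Weyl characters of low weights,
$$
\sum_{k>0}\ch J^k(\lambda)\equiv\sum_{(i,j)}v(z_i-z_j)\,\chi(\lambda^{ij}),
$$
where $(i,j)$ runs over the inversions of $\lambda$. If $L(\nu)$ is a composition factor of $\Delta(\lambda)$, then $\nu$ is low or $\nu\preceq\lambda$.
\item Let $\nu$ be in the frame, and let $M$ be an admissible module with no composition factor $L(\kappa)$, $\kappa\succ\nu$. Then $\Ext^1(\Delta(\nu),M)=0$.
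\end{enumerate}
\end{Lemma}

\begin{proof}
$R_c$ is the sum over the beads of the function $\varphi(u):=|\{k\geq0\mid c+kp\leq u\}|$. A term of (W3) with non-zero coefficient replaces $\{x,y\}$ by $\{x-s,y+s\}$, where $s=x-y-g$ is a positive multiple of $p$ and $x-s>y$. Now $\varphi(u+s)-\varphi(u)$ is weakly increasing in $u$, and equals $s/p$ for $u\geq c$. So this replacement does not increase any $R_c$, and it preserves the block. Every composition factor of $J^1(\nu)$ is a composition factor of a Weyl module whose character occurs in (W3). So (1) follows by induction on the dominance order.

For (2), we have just seen that each weight occurring in (W3) is low or in the frame. Suppose that $\chi_{x,y,g'}=\pm\chi(\nu)$, with $\nu$ in the frame. Then $x$ and $y$ have been replaced by two vacant positions strictly between them. The beads of $\lambda$ and $\nu$ differ only in the windows of the strips, and in each such window at most one bead has moved. So $x$ and $y$ lie in the windows of two strips $i<j$, and they are replaced by positions $x-g$ and $y+g$ in the same two windows, where $0<g\leq\gamma$. The letters $w_i,w_j$ become $w_i-g,w_j+g$.

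Exactly two terms give this set of beads, namely $g'=g$ and $g'=x-y-g$. The second has coefficient $v(g)=0$. The sign of the first is $+1$: for horizontal strips no bead passes another, and for vertical strips each of the two beads passes $g-1$ others. Moreover
$$
x-y-g=z_i-z_j\pm\big((w_i-g)-w_j\big).
$$
Both $w_i-g$ and $w_j$ lie in $\{0,\ldots,\gamma\}$. So this is divisible by $p$ only if $w_i-g=w_j$. In that case $\nu=\lambda^{ij}$ and the coefficient is $v(z_i-z_j)$. Every inversion arises in this way. This proves the formula, and the last assertion of (2) follows by induction.

For (3), let $\Delta(\kappa)$ occur in the kernel of a projective cover of $\Delta(\nu)$. By (W1), (1) and (2), the weight $\kappa$ is not low, and $\kappa\succ\nu$ if $\kappa$ is in the frame. So $L(\kappa)$ is not a composition factor of $M$, whence $\Hom(\Delta(\kappa),M)=0$. This gives (3).
\end{proof}

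By (W1) and part (1), every module is the direct sum of its block components. Also, a module of finite length is admissible if and only if its character involves only $\chi(\nu)$ with $\nu$ low or in the frame. It is negligible if and only if only low weights are involved.

\section{Branching rules for Weyl modules}\label{S:branching}

For $r\in I$ and $a\geq0$, let $\Ind_r^a$ be the functor that tensors a module in a given block with $\Lambda^aV$, and then projects onto the block with $a$ more nodes of $p$-residue $r$. Define $\Res_r^a$ similarly, using $\Lambda^aV^*$. These functors are exact, and each is left and right adjoint to the other. By (W2), $\Ind_r^a\Delta(\nu)$ has a Weyl filtration with one factor for each way of adding $a$ nodes of $p$-residue $r$ to $\nu$, and likewise for $\Res_r^a$. These operations do not change $R(\nu)$. So both functors preserve admissible modules and negligible modules.

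Let $\Omega$ be the set of weights in the frame whose words are the rearrangements of one fixed word. These are all the weights of the frame in one block. The poset $\Omega$ has a least element $\omega$, whose word is weakly increasing, and a greatest element $\omega^+$. Let $n_t$ be the number of letters equal to $t$, and let $a_t$ be the number that are at least $t$. Set
$$
\Phi:=\Ind_{r_\gamma}^{a_\gamma}\cdots\Ind_{r_1}^{a_1},\qquad P:=\Phi\Delta(\sigma).
$$
By Lemma \ref{L:frame}, adding a node of $p$-residue $r_t$ to a weight in the frame changes a letter $t-1$ to $t$. So $P$ has a Weyl filtration whose factors are the $\Delta(\nu)$ with $\nu\in\Omega$, each occurring once.

If $M$ is admissible of finite length, write $\ch M=\sum b_\nu\chi(\nu)$. We define its {\em rank} $\rk M$ to be the sum of the $b_\nu$ with $\nu$ in the frame. This is additive on exact sequences, and vanishes on negligible modules.

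\begin{Lemma}\label{L:rank}
The functor $\Hom(P,-)$ is exact on admissible modules. If $M$ is admissible, of finite length and in the block of $\Omega$, then $\Hom(P,M)$ has length $\rk M$. In particular ranks are non-negative.
\end{Lemma}

\begin{proof}
We have $\Hom(P,M)=\Hom(\Delta(\sigma),\Psi M)$, where $\Psi$ is the adjoint of $\Phi$. No weight satisfies $\kappa\succ\sigma$. So exactness follows from Lemma \ref{L:sum}(3). It is then enough to compare the length and the rank when $M=\nabla_F(\nu)$. By (W1), both are $1$ if $\nu\in\Omega$, and both are $0$ if $\nu$ is low. The last assertion follows by letting $\Omega$ vary.
\end{proof}

\begin{Proposition}\label{P:socle}
Let $\lambda\in\Omega$. Every submodule $X$ of $\Delta_F(\lambda)$ is negligible or has rank $1$.
\end{Proposition}

\begin{proof}
Suppose that $X$ is not negligible. As $\rk X\leq\rk\Delta_F(\lambda)=1$, we need only show that $\rk X\ne0$. We use induction on $N+|\lambda|-|\sigma|$, for all frames at once. If $N=1$, then $L(\lambda)$ is a composition factor of $X$, and so $X=\Delta_F(\lambda)$. Assume that $N>1$, and let $t$ be the first letter of the word of $\lambda$.

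Suppose first that $t=0$. Then every $\nu\preceq\lambda$ has first letter $0$, and so agrees with $\lambda$ in all rows above strip $2$. Delete these rows, as in (W4). This leaves a frame with $N-1$ strips that again satisfies \eqref{E:closed}. By Lemma \ref{L:sum}(2), every weight of the frame that labels a composition factor of $X$, or occurs in the expansion of $\ch X$ in Weyl characters, is $\preceq\lambda$. So $X^\flat$ is not negligible, and $\rk X^\flat=\rk X$. The inductive hypothesis gives $\rk X=1$.

Suppose then that $t>0$. Put $r:=r_t$, and obtain $\lambda^-$ from $\lambda$ by removing the $t$-th node of strip $1$. Then $\lambda$ is the most dominant weight in the Weyl filtration of $\Ind_r^1\Delta_F(\lambda^-)$. So
$$
X\subseteq\Delta_F(\lambda)\subseteq\Ind_r^1\Delta_F(\lambda^-).
$$
Let $Y$ be the image of the adjoint map $\Res_r^1X\rightarrow\Delta_F(\lambda^-)$. The inclusion of $X$ factors through $\Ind_r^1Y$. So $Y$ is not negligible, and by induction $\rk\Res_r^1X\geq\rk Y=1$. Each weight in $\Omega$ has exactly $n_t$ removable nodes of $p$-residue $r$. Thus $\rk\Res_r^1X=n_t\rk X$, and we conclude that $\rk X\ne0$.
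\end{proof}

\section{Carter-Payne homomorphisms}\label{S:CP}

\begin{Theorem}\label{T:WeylHom}
Let $\mu$ and $\lambda$ be in the frame.
\begin{enumerate}
\item $\Hom(\Delta_F(\mu),\Delta_F(\lambda))$ is zero unless $\mu\preceq\lambda$, and in that case it is spanned by one non-zero map $\vartheta_{\mu\lambda}$.
\item If $\mu\preceq\nu\preceq\lambda$, then the composite of $\vartheta_{\mu\nu}$ and $\vartheta_{\nu\lambda}$ is non-zero.
\item If a submodule of $\Delta_F(\lambda)$ has a composition factor $L(\nu)$ with $\nu\succeq\mu$, then it contains the image of $\vartheta_{\mu\lambda}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The image of a non-zero map $\Delta_F(\mu)\rightarrow\Delta_F(\lambda)$ has $L(\mu)$ as a composition factor. So $\mu\preceq\lambda$, and we may suppose that both weights are in $\Omega$. By Proposition \ref{P:socle} the image has rank $1$. Lemma \ref{L:rank} then shows that $\Hom(P,-)$ takes the map to an isomorphism between $1$-dimensional spaces. It follows that the homomorphism space has dimension at most $1$, and that a composite of non-zero maps of this kind is non-zero.

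We next make an observation. Let $X$ be a submodule of $\Delta_F(\lambda)$, and let $\nu\in\Omega$ be maximal such that $L(\nu)$ is a composition factor of $X$. By Lemma \ref{L:sum}(3), the functor $\Hom(\Delta(\nu),-)$ is exact on the subquotients of $X$. So there is a non-zero map $\Delta_F(\nu)\rightarrow X$.

It is enough to prove existence in (1) when $\mu\lessdot\lambda$. Then $\mu=\lambda^{ij}$ for some inversion $(i,j)$. All coefficients in Lemma \ref{L:sum}(2) are positive, so $L(\mu)$ is a composition factor of $J^1(\lambda)$. The observation applies with $X=J^1(\lambda)$ and $\nu=\mu$. This completes the proof of (1) and (2).

In (3) we may take $\nu$ to be maximal. By the observation and (1), the submodule contains the image of $\vartheta_{\nu\lambda}$. By (2), it contains the image of $\vartheta_{\mu\lambda}$.
\end{proof}

For $\mu\preceq\lambda$ in $\Omega$, let $d(\mu,\lambda)$ be the largest $k$ such that $J^k(\lambda)$ contains the image of $\vartheta_{\mu\lambda}$. Set $\Gamma_\mu:=\{\nu\in\Omega\mid\nu\succeq\mu\}$. We say that a module {\em meets} $\Gamma_\mu$ if it has a composition factor $L(\nu)$ with $\nu\in\Gamma_\mu$. Theorem \ref{T:WeylHom}(3) shows that
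\begin{equation}\label{E:meets}
\mbox{$J^k(\lambda)$ meets $\Gamma_\mu$}\quad\Longleftrightarrow\quad k\leq d(\mu,\lambda).
\end{equation}

\begin{Lemma}\label{L:bottom}
$d(\omega,\lambda)=\sum v(z_i-z_j)$, where $(i,j)$ runs over the inversions of $\lambda$.
\end{Lemma}

\begin{proof}
As $J^1(\omega)$ is negligible, $L(\omega)$ has rank $1$. It is a composition factor of $\Delta_F(\nu)$ for every $\nu\in\Omega$, by Theorem \ref{T:WeylHom}. Comparing ranks, it has multiplicity $1$ in each of these modules. So $d(\omega,\lambda)=\sum_{k>0}[J^k(\lambda):L(\omega)]$, and Lemma \ref{L:sum}(2) gives the result.
\end{proof}

For general $\mu$ the multiplicity of $L(\mu)$ can exceed $1$, and the sum formula no longer suffices. We use the following description instead.

\begin{Lemma}\label{L:Q}
Let $k$ be any integer and let $Q_k:=(p^k\nabla(\lambda)+\Delta(\lambda))/\Delta(\lambda)$. Then $Q_k$ meets $\Gamma_\mu$ if and only if $k<d(\mu,\lambda)$.
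\end{Lemma}

\begin{proof}
If $k<0$ then $L(\lambda)$ is a composition factor of $Q_k$, and both conditions hold. If $k\geq0$, division by $p$ induces an isomorphism from
$$
J^{k+1}(\lambda)=\big(\Delta(\lambda)\cap(p^{k+1}\nabla(\lambda)+p\Delta(\lambda))\big)/p\Delta(\lambda)
$$
onto the kernel of $p$ on $Q_k$. Each quotient $\ker p^{i+1}/\ker p^i$ embeds in that kernel. So $Q_k$ and $J^{k+1}(\lambda)$ have the same set of composition factors, and we apply \eqref{E:meets}.
\end{proof}

\section{An endomorphism ring}

The module $K\otimes P=\bigoplus_{\nu\in\Omega}\Delta_K(\nu)$ is multiplicity free. So an endomorphism $f$ of $P$ acts on each $\Delta_K(\nu)$ as a scalar $f(\nu)$. This identifies $\End(P)$ with a subalgebra of full rank in the algebra $\cO^\Omega$ of functions on $\Omega$. For $\mu\preceq\lambda$ define
$$
\eta(\mu,\lambda):=\min\{v(f(\lambda))\mid f\in\End(P),\ \mbox{$f$ vanishes on $\Gamma_\mu\backslash\{\lambda\}$}\}.
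$$
The next result is the key step in the proof of Theorem \ref{T:main}.

\begin{Proposition}\label{P:eta}
$d(\mu,\lambda)=\eta(\mu,\lambda)-\eta(\lambda,\lambda)$.
\end{Proposition}

\begin{proof}
The contravariant form on $\Delta(\sigma)$ and the unimodular forms on the $\Lambda^aV$ give a non-degenerate contravariant form on $K\otimes P$. The summands $\Delta_K(\nu)$ are mutually orthogonal. The dual lattice of $P$ is $P^\circ:=\Phi\nabla(\sigma)$, and it is filtered by the modules $\nabla(\nu)$, $\nu\in\Omega$. As $\nabla(\sigma)/\Delta(\sigma)$ is negligible, so is $P^\circ/P$. Lemma \ref{L:rank} therefore gives
\begin{equation}\label{E:PP}
\Hom(P,P^\circ)=\End(P).
\end{equation}

Let $\pi$ be the projection onto $\Delta_K(\lambda)$. Then $U:=P^\circ\cap\Delta_K(\lambda)$ and $\pi(P)$ are dual lattices. Embed $\Delta(\lambda)$ in $U$ so that their $\lambda$-weight spaces agree, and let $b\in K^\times$ be the norm in $K\otimes P$ of its highest weight generator. The dual lattice of $\Delta(\lambda)$ for this form is $b^{-1}\nabla(\lambda)$. So $q:=b\pi$ maps $P$ into $\nabla(\lambda)$, and it is onto on the $\lambda$-weight space.

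The image of $q$ in $\nabla_F(\lambda)$ is non-zero, so it has rank $1$ by Lemma \ref{L:rank}. Thus the quotient of $\nabla_F(\lambda)$ by this image has rank $0$. The contravariant dual of that quotient is a submodule of $\Delta_F(\lambda)$ of rank $0$, which is negligible by Proposition \ref{P:socle}. It follows that $\nabla(\lambda)/q(P)$ is negligible. By duality, $U/\Delta(\lambda)$ has the same character as this module. So
\begin{equation}\label{E:negligible}
\mbox{$\nabla(\lambda)/q(P)$ and $U/\Delta(\lambda)$ are negligible.}
\end{equation}

Put $\Gamma:=\Gamma_\mu$ and $P_\Gamma:=P\cap\bigoplus_{\nu\in\Gamma}\Delta_K(\nu)$. Lemma \ref{L:sum} shows that $\Ext^1(\Delta(\nu),\Delta(\kappa))=0$ for $\nu\in\Gamma$ and $\kappa\in\Omega\backslash\Gamma$. So we can reorder the Weyl filtration of $P$ so that the factors labelled by $\Gamma$ filter $P_\Gamma$, and the others filter $P/P_\Gamma$. Thus every non-zero quotient of $P_\Gamma$ meets $\Gamma$, but $P/P_\Gamma$ does not.

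Suppose that $f\in\End(P)$ vanishes on $\Gamma\backslash\{\lambda\}$, and that $v(f(\lambda))=v(b)+k$ is finite. On $P_\Gamma$ the map $f$ is a unit multiple of $p^kq$. So $p^kq(P_\Gamma)\subseteq U$. The image of $p^kq(P_\Gamma)$ in $Q_k$ is then a submodule of $U/\Delta(\lambda)$, and the quotient of $Q_k$ by this image is a quotient of $\nabla(\lambda)/q(P_\Gamma)$. By \eqref{E:negligible} and the previous paragraph, neither module meets $\Gamma$. So $k\geq d(\mu,\lambda)$, by Lemma \ref{L:Q}.

Conversely, let $k=d(\mu,\lambda)$. Then $Q_k$ does not meet $\Gamma$, so the image of $p^kq(P_\Gamma)$ in $Q_k$ is zero. Thus $p^kq$ maps $P_\Gamma$ into $\Delta(\lambda)\subseteq P^\circ$. By (W1) we have $\Ext^1(P/P_\Gamma,P^\circ)=0$. So this map extends to $P$, and by \eqref{E:PP} the extension is an element $f\in\End(P)$. It vanishes on $\Gamma\backslash\{\lambda\}$, and $f(\lambda)=p^kb$.

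We have shown that $\eta(\mu,\lambda)=v(b)+d(\mu,\lambda)$. The number $b$ does not depend on $\mu$, and $d(\lambda,\lambda)=0$. The proposition follows.
\end{proof}

To identify $\End(P)$ we recall some equivariant Schubert calculus; see \cite{AndersonFulton} or \cite[Chapter XI]{KumarBook}. The words of $\Omega$ label the torus fixed points in the variety of flags of subspaces of ${\mathbb C}^N$ of dimensions $a_\gamma\leq\ldots\leq a_1$. Restriction to the fixed points embeds its integral equivariant cohomology ring $H$ in the ring of functions $\Omega\rightarrow{\mathbb Z}[u_1,\ldots,u_N]$. The following hold.
\begin{itemize}
\item[(S1)] $H$ is generated over ${\mathbb Z}[u_1,\ldots,u_N]$ by the elementary symmetric polynomials in the sets $\{u_j\mid w_j=t\}$, for $0\leq t\leq\gamma$, regarded as functions of the word.
\item[(S2)] $H$ has two Schubert bases $\{\xi_\nu\}$ and $\{\xi^\nu\}$, indexed by $\Omega$. Here $\xi_\nu(\lambda)=0$ unless $\nu\preceq\lambda$, and $\xi^\nu(\lambda)=0$ unless $\lambda\preceq\nu$. Also $\xi_\lambda(\lambda)=\prod(u_i-u_j)$, over the inversions $(i,j)$ of $\lambda$.
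\item[(S3)] These bases are dual for the pairing $(f,g):=\sum_{\lambda}f(\lambda)g(\lambda)/\eu(\lambda)$, where $\eu(\lambda):=\xi_\lambda(\lambda)\xi^\lambda(\lambda)$ is, up to sign, the product of the $u_i-u_j$ with $i<j$ and $w_i\ne w_j$.
\item[(S4)] Let $\ell$ be the function $\sum_jw_ju_j$. Then Chevalley's formula states that
$$
(\ell(\lambda)-\ell(\nu))\,\xi_\nu(\lambda)=\sum_{\nu\lessdot\kappa}\big|[\kappa]\backslash[\nu]\big|\ \xi_\kappa(\lambda).
$$
Note that $\big|[\kappa]\backslash[\nu]\big|$ is the difference of the two letters that are exchanged.
\end{itemize}
We now substitute $u_j=z_j$, keeping the same notation, and let $Z\subseteq\cO^\Omega$ be the $\cO$-span of the image of $H$. The $z_j$ are distinct. So $\{\xi_\nu\}$ and $\{\xi^\nu\}$ become dual $\cO$-bases of $Z$.

\begin{Theorem}\label{T:End}
$\End(P)=Z$.
\end{Theorem}

\begin{proof}
We first show that $Z\subseteq\End(P)$. The module $P$ is polynomial, of degree $s$ say. Symmetric polynomials in the Jucys-Murphy elements are central in ${\mathbb Z}\Sigma_s$, and they act on a Specht module by evaluation at the residues of its partition \cite{Murphy}. Through $V^{\otimes s}$ they give central elements of the Schur algebra, which act on $\Delta(\nu)$ in the same way. So $\prod_{(i,j)\in[\nu]}(x-j+i)$, taken over the Young diagram and regarded as a function of $\nu\in\Omega$, lies in $\End(P)[x]$. Dividing by the corresponding monic polynomial for $\sigma$, we see that $g_1\cdots g_\gamma\in\End(P)[x]$, where
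$$
g_t:=\prod_{j:\,w_j\geq t}\big(x-z_j\mp(t-1)\big).
$$
The sign depends only on whether the strips are horizontal or vertical.

An $\cO$-subalgebra of $\cO^\Omega$ whose elements are constant modulo $p$ has no non-trivial idempotents, and so it is a complete local ring. This applies to $Z$, by (S1), and also to the algebra generated by the coefficients of $g_1\cdots g_\gamma$. The reductions $(x-r_t)^{a_t}$ of the $g_t$ are pairwise coprime. Hensel's lemma, with its uniqueness statement, now shows that each $g_t$ lies in $\End(P)[x]$. After translating $x$ and dividing one monic polynomial by another, we find that $\prod_{j:\,w_j=t}(x-z_j)\in\End(P)[x]$ for $0\leq t\leq\gamma$. So $Z\subseteq\End(P)$, by (S1).

The two algebras have the same rank. So it remains to show that $Z/pZ\rightarrow\End(P)/p\End(P)$ is injective. By (S3), the local algebra $Z/pZ$ is a Frobenius algebra, and hence it has a unique minimal ideal. The basis element $\xi_{\omega^+}$ is supported at $\omega^+$ alone, so its image spans that ideal. Clearly $\eta(\omega^+,\omega^+)=0$. Proposition \ref{P:eta}, Lemma \ref{L:bottom} and (S2) therefore give
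$$
\eta(\omega,\omega^+)=d(\omega,\omega^+)=v(\xi_{\omega^+}(\omega^+)).
$$
So $p^{-1}\xi_{\omega^+}\not\in\End(P)$. Thus the minimal ideal is not in the kernel, and the map is injective.
\end{proof}

\section{Jantzen filtration}

Conjugation of partitions takes frames to frames, reverses the order $\preceq$, and changes the sign of $c$. So $\delta(\mu',\lambda')$ is defined whenever $\mu\preceq\lambda$. We first prove Theorem \ref{T:main} for Weyl modules.

\begin{Theorem}\label{T:Weyl}
Let $\mu\preceq\lambda$ be any partitions in a frame. The image of $\vartheta_{\mu\lambda}:\Delta_F(\mu)\rightarrow\Delta_F(\lambda)$ lies in $J^k(\lambda)$ if and only if $k\leq\delta(\mu',\lambda')$.
\end{Theorem}

\begin{proof}
For $x\in K$, let $f_x$ be the function with value $x$ at $\lambda$ and value $0$ elsewhere. We claim that $f_x$ agrees on $\Gamma_\mu$ with an element of $Z$ if and only if
$$
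(f_x,\xi_\nu)=x\,\xi_\nu(\lambda)/\eu(\lambda)\in\cO,\quad\mbox{for all $\nu\in\Gamma_\mu$.}
$$
The condition is necessary, because $\xi_\nu$ is supported on $\Gamma_\mu$ when $\nu\in\Gamma_\mu$. It is sufficient, because $f_x=\sum_{\nu\in\Omega}(f_x,\xi_\nu)\,\xi^\nu$, and the terms with $\nu\not\in\Gamma_\mu$ vanish on $\Gamma_\mu$.

By the claim and Theorem \ref{T:End}, $\eta(\mu,\lambda)$ is the maximum of $v(\eu(\lambda))-v(\xi_\nu(\lambda))$ over $\mu\preceq\nu\preceq\lambda$. Proposition \ref{P:eta} now gives
\begin{equation}\label{E:d}
d(\mu,\lambda)=\max_{\mu\preceq\nu\preceq\lambda}\big(v(\xi_\lambda(\lambda))-v(\xi_\nu(\lambda))\big).
\end{equation}
Strip $j$ contributes $w_jz_j\pm\binom{w_j}{2}$ to the sum of residues. The words of $\lambda$ and $\nu$ are rearrangements of each other, so $\ell(\lambda)-\ell(\nu)=c(\lambda)-c(\nu)$. This is positive for $\nu\prec\lambda$. Iterating (S4), we obtain
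$$
\frac{\xi_\nu(\lambda)}{\xi_\lambda(\lambda)}=\sum_{\nu=\nu_k\lessdot\cdots\lessdot\nu_0=\lambda}\ \ \prod_{i=1}^k\frac{\big|[\nu_{i-1}]\backslash[\nu_i]\big|}{c(\lambda)-c(\nu_i)}=e(\nu',\lambda').
$$
So \eqref{E:d} says that $d(\mu,\lambda)=\delta(\mu',\lambda')$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:hom} and \ref{T:main}]
Take $m\geq n$ large enough for the conjugate frame to fit in $m$ rows. Let $A$ be the Schur algebra of degree $n$ over $F$, and let $\epsilon\in A$ be the idempotent of weight $(1^n)$. We use the exact functor $M\mapsto\epsilon M\otimes{\rm sgn}$; see \cite[Chapter 6]{Green}.

The Weyl module $\Delta(\beta')$ is a pure sublattice of $\Lambda^{\beta_1}V\otimes\Lambda^{\beta_2}V\otimes\cdots$. Its form is the restriction of the one for which the standard basis of this tensor product is orthonormal. On $(1^n)$-weight spaces, after the sign twist, this inclusion becomes the inclusion of $S^\beta$ in $M^\beta$ over $\cO$, with the tabloid form. So our functor sends $\Delta_F(\beta')$ to $S^\beta$ and $J^k(\beta')$ to $J^k(S^\beta)$. It sends $L(\alpha')$ to $D^\alpha$ if $\alpha$ is $p$-regular, and to $0$ otherwise. It kills no non-zero submodule of $\Delta_F(\beta')$, as this module embeds in $F\otimes V^{\otimes n}$.

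Let $\theta_{\alpha\beta}$ be the image of $\vartheta_{\alpha'\beta'}$ under this functor. It is non-zero by the last remark. Theorem \ref{T:hom}(1) follows from Theorem \ref{T:WeylHom}, and the inclusion in Theorem \ref{T:main} follows from Theorem \ref{T:Weyl}.

Suppose that $\alpha$ is $p$-regular. Each submodule of $S^\beta$ is the image of a submodule of $\Delta_F(\beta')$. If the former has $D^\alpha$ as a composition factor, then the latter has $L(\alpha')$. So Theorem \ref{T:hom}(2) follows from Theorem \ref{T:WeylHom}(3). By Theorems \ref{T:WeylHom}(3) and \ref{T:Weyl}, $L(\alpha')$ is not a composition factor of $J^{\delta+1}(\beta')$. So $D^\alpha$ is not a composition factor of $J^{\delta+1}(S^\beta)$. As $D^\alpha$ is the head of $\theta_{\alpha\beta}(S^\alpha)$, this finishes the proof of Theorem \ref{T:main}.

For the last statement of Theorem \ref{T:hom} we need every map $S^\alpha\rightarrow S^\beta$ to come from a map of Weyl modules. For odd $p$ this is a theorem of Carter and Lusztig \cite{CarterLusztig}. If $\alpha$ is $p$-regular, then the multiplication map $A\epsilon\otimes_{\epsilon A\epsilon}\epsilon\Delta_F(\alpha')\rightarrow\Delta_F(\alpha')$ is onto, and $\epsilon$ kills its kernel. A map of Specht modules induces a map from this tensor product to $\Delta_F(\beta')$. The image of the kernel is killed by $\epsilon$, and so it is zero. Thus the induced map factors through $\Delta_F(\alpha')$, as required.
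\end{proof}

\begin{proof}[Proof of Corollary \ref{C:onebox}]
Theorem \ref{T:Weyl} shows that $\delta(\alpha,\beta)$ does not depend on the choice of frame. Take the frame whose strips are the two positions of the moved node and the $a+b$ nodes in the statement. Conjugate it, and put $\lambda:=\beta'$ and $\mu:=\alpha'$. Identify each word with the set of positions of its letters $1$. Then
$$
\lambda=\{s_1<s_2<\ldots<s_k\},\qquad\mu=\{s_2,\ldots,s_k,N\},
$$
where $s_1=1$ and $s_k<N$. A set $S$ satisfies $S\succeq\mu$ if and only if its $i$-th smallest element is at most $s_{i+1}$, for all $i<k$. We must prove that
\begin{equation}\label{E:two}
d(\mu,\lambda)\geq\sum_{j\not\in\lambda}v(z_1-z_j)\quad\mbox{and}\quad d(\mu,\lambda)\geq\sum_{i\in\lambda}v(z_i-z_N).
\end{equation}

Let $f_i(x):=(x-z_1)\prod_{j>s_{i+1}}(x-z_j)$ for $i<k$, and let $f_k(x):=1$. Define
$$
g(S):=\det\big(f_i(z_s)\big)_{1\leq i\leq k,\ s\in S}\ \Big/\prod_{s,s'\in S,\ s<s'}(z_s-z_{s'}).
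$$
This is a fixed symmetric polynomial with integer coefficients, evaluated at $\{z_s\mid s\in S\}$. So $g\in Z$. If the $i$-th smallest element of $S$ exceeds $s_{i+1}$, then the first $i$ rows of the matrix vanish in its last $k-i+1$ columns, and $g(S)=0$. Thus $g$ is supported on $\Gamma_\mu$. By (S2) and (S3), it is an $\cO$-linear combination of the $\xi_\nu$ with $\nu\succeq\mu$. Then \eqref{E:d} gives $d(\mu,\lambda)\geq v(\xi_\lambda(\lambda))-v(g(\lambda))$.

For $S=\lambda$, the only non-zero entry in the first column is $f_k(z_1)=1$, and the complementary minor is triangular. So
$$
g(\lambda)=\pm\prod_{i=2}^k\ \prod_{j>s_i,\ j\not\in\lambda}(z_{s_i}-z_j)=\pm\,\xi_\lambda(\lambda)\Big/\prod_{j\not\in\lambda}(z_1-z_j).
$$
This proves the first inequality in \eqref{E:two}, as a statement about the words, the integers $z_j$ and the sums over chains. Now replace $w_j$ by $1-w_{N+1-j}$ and $z_j$ by $-z_{N+1-j}$. This preserves the order and all differences $\ell(\lambda)-\ell(\nu)$, and it turns the first inequality into the second.

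If $a=0$ or $b=0$ then $\mu=\omega$, and Lemma \ref{L:bottom} gives equality. The remaining assertions follow from Theorem \ref{T:main}, as each valuation in the two sums is at least $1$.
\end{proof}

We end with three examples. Let $p=2$, $\alpha=(3,1)$ and $\beta=(2,1^2)$. In the frame $(2,1)\subset(3,2,1)$ the interval is $\beta\lessdot(2^2)\lessdot\alpha$, and the numbers \eqref{E:chains} are $1,\frac12,\frac18$. So $\delta=3$, whereas $v(h)=2$. This agrees with the Gram matrix of $S^\beta_{\mathbb Z}$, whose elementary divisors are $2,8,8$: the submodule $J^3(S^\beta)$ is the $2$-dimensional module $D^\alpha$, and $J^4(S^\beta)=0$.

Next let $p=5$, $\alpha=(8,5,2)'$ and $\beta=(10,5)'$. This is a separated pair with $\gamma=2$ and $h=10$, so the bound of \cite{LyleMathas} is $1$. The conjugate partitions have words $012$ and $210$ in the frame $(8,4)\subset(10,6,2)$, where $(z_1,z_2,z_3)=(8,3,-2)$. Lemma \ref{L:bottom} gives $\delta=3$. This is exact, as $\alpha$ is $5$-regular.

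Finally let $p=3$, $\alpha=(2,1^4)$ and $\beta=(1^6)$. Here $\delta=1$, but the Gram matrix of $S^\beta_{\mathbb Z}$ is $(720)$, and so $S^\beta=J^2(S^\beta)$. Thus $p$-regularity cannot be omitted from the second half of Theorem \ref{T:main}.

\end{document}
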